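\documentclass[12pt]{amsart}
\usepackage{amssymb}

\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{obs}[theorem]{Observation}

\newcommand{\m}{\mathfrak{m}}
\newcommand{\q}{^{[q]}}
\newcommand{\Rh}{\widehat{R}}

\begin{document}
\title[Special tight closure decomposition]{A short proof of the special tight closure decomposition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{13A35}
\begin{abstract}
We give a short proof of the theorem of Huneke and Vraciu that
$I^*=I+I^{*sp}$ in an excellent normal local ring with perfect residue field.
The decomposition is read off from a single Frobenius power of $I$, and no
valuation theory is needed.
\end{abstract}
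\maketitle

\section{Introduction}

A recurring theme in the computation of tight closure is that, in a normal
ring, whatever $I^*$ adds to $I$ lies deeper than the generators of $I$.
Smith \cite{Sm} expressed this as a degree bound for homogeneous ideals.
Vraciu \cite{V} introduced the special tight closure $I^{*sp}$ and obtained
the decomposition $I^*=I+I^{*sp}$ in the graded setting. Huneke and Vraciu
\cite[Thm.~2.1]{HV} then established it in every excellent normal local ring
with perfect residue field, and Epstein \cite[Thm.~4.5]{E1} carried their
argument over to a larger class of rings. The aim of this note is a simpler
proof of the Huneke--Vraciu theorem.

The proof in \cite{HV} attaches to $f\in I^*$ and to each generator of $I$ a
sequence of coefficients $u_q$, shows that $u_{pq}\equiv u_q^p$ modulo the
maximal ideal, and uses this to exclude, by contradiction, a tight closure
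relation for a second ideal. At four points it relies on a theorem of Aberbach
\cite[Prop.~2.4]{Ab}, obtained by valuation theory: in an excellent
analytically irreducible local ring $(R,\m)$,
\begin{equation}\label{ab}
g\notin L^*\ \Longrightarrow\ L\q:g^q\subseteq \m^{[q/q_0]}
\quad\text{for some $q_0$ and all $q\ge q_0$.}
\end{equation}

We show instead that $J^*=J+(\m J)^*$ whenever the relations on the generators
of $J$ have coefficients in a fixed power of $\m$, depending only on the ring.
The theorem follows by applying this to one ideal $J=I\q$ and taking $q$th
roots in the residue field. The sequence $u_q$, its compatibility with
Frobenius, and the argument by contradiction all disappear. So does the appeal
to \eqref{ab}, whose place is taken by Chevalley's lemma and a short induction.

Several ingredients are borrowed. The comparison of two test elements that
opens the proof of Lemma~\ref{deep} is the idea of \cite[Lemma~2.3]{HV}.
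Combining Chevalley's lemma with linear maps $R^{1/p}\to R$ is familiar from
work on the positivity of the $F$-signature \cite[\S3]{BST}, \cite[\S5]{PT};
Lemma~\ref{grow} is an elementary local relative of \cite[Thm.~3.21]{BST} and
\cite[Thm.~3.1]{P}. The final extraction of roots is as in Epstein's treatment
of Frobenius closure \cite[\S4]{E2}. None of these results is assumed below.

We now fix the definitions and the background. Rings are Noetherian of prime
characteristic $p$, and $q,q_0$ denote powers of $p$, with $1$ allowed. A
normal local ring is a domain, so we consider only domains. Thus $x\in I^*$
means that there is $c\ne0$ with $cx^q\in I\q$ for all large $q$. For any
fixed $q$ this is equivalent to $x^q\in(I\q)^*$. A \emph{test element} is a
$c\neq 0$ that works for all $I$, all $x\in I^*$ and all $q\ge1$.

\begin{definition}
Let $I$ be an ideal of a local domain $(R,\m)$. Its \emph{special tight
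closure} $I^{*sp}$ consists of the $x\in R$ with
$x^{q_0}\in(\m I^{[q_0]})^*$ for some $q_0$.
\end{definition}

The condition persists when $q_0$ is increased. Hence $I^{*sp}$ is an ideal,
and $\m I\subseteq I^{*sp}\subseteq I^*$.

\begin{definition}
When generators $f_1,\dots,f_n$ of $I$ are given, $I_i$ denotes the ideal
generated by the $f_j$ with $j\ne i$. The generators are
\emph{$*$--independent} if $f_i\notin I_i^*$ for every $i$. An ideal is
$*$--independent if it has such generators.
\end{definition}

The completion of an excellent normal local ring is normal
\cite[Thm.~32.2]{M}. A complete local domain $R$ is excellent, and if its
residue field is perfect it is $F$-finite, that is, $R^{1/p}$ is a finite
$R$-module. Beyond this we quote three standard results about a local ring
$(R,\m)$.

\smallskip
\noindent\emph{Artin--Rees lemma} \cite[Thm.~8.5]{M}. If $\theta\colon M\to M'$
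is an injective map of finite $R$-modules, there is $r\ge0$ such that
$\theta^{-1}(\m^{k+r}M')\subseteq\m^kM$ for all $k\ge0$.

\smallskip
\noindent\emph{Chevalley's lemma} \cite[Lemma~7]{C}. If $R$ is complete, a
descending sequence of ideals with intersection zero is eventually contained
in any given power of $\m$.

\smallskip
\noindent\emph{Existence of test elements} \cite[Thm.~6.1]{HH}. Let $R$ be
excellent, with $\Rh$ a domain. If $c\ne0$ and $R_c$ is regular, then a power
of $c$ is a test element of both $R$ and $\Rh$. Such $c$ exist, since the
regular locus is open.

\smallskip
The last two have the following well-known consequence.

\begin{prop}\label{chev}
Let $(R,\m)$ be a complete local domain, $L$ an ideal, and $g\notin L^*$. For
each $k$, we have $L\q:g^q\subseteq\m^k$ for all large $q$.
\end{prop}

\begin{proof}
Apply Chevalley's lemma to the larger ideals $(L\q)^*:g^q$. They descend: if
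$zg^{pq}\in(L^{[pq]})^*$, then $(zg^q)^p\in(L^{[pq]})^*$, so
$zg^q\in(L\q)^*$. If $z$ lies in all of them and $c$ is a test element, then
$czg^q\in L\q$ for all $q$, and $g\notin L^*$ forces $z=0$.
\end{proof}

\section{Main result}

\begin{theorem}[Huneke--Vraciu]\label{main}
If $(R,\m)$ is an excellent normal local ring of characteristic $p$ whose
residue field is perfect, then every ideal $I$ satisfies $I^*=I+I^{*sp}$. When
$I$ is $*$--independent,
$$
\frac{I^*}{\m I}=\frac{I}{\m I}\oplus\frac{I^{*sp}}{\m I}.
$$
\end{theorem}

The proof rests on two lemmas. The first lets us control all Frobenius powers
by inspecting one colon ideal.

\begin{lemma}\label{grow}
Let $(R,\m)$ be an $F$-finite local domain. There is an integer $N$ such that,
for every ideal $L$ and every $g\in R$,
$$
L:g\subseteq\m^N\ \Longrightarrow\ L\q:g^q\subseteq\m\q\quad\text{for all }q.
$$
\end{lemma}

\begin{proof}
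The module $R^{1/p}$ is finite and torsion-free, so there is an $R$-linear
embedding $\theta\colon R^{1/p}\to R^{\oplus s}$. Let $r$ be an Artin--Rees
number for $\theta$, let $\m$ be generated by $\nu\ge1$ elements, and put
$N=2r+\nu$. Since $\m^{\nu q}\subseteq\m\q$, it suffices to show by induction
that
$$
L\q:g^q\subseteq\m^{2r+\nu q}.
$$
The case $q=1$ is the hypothesis. If $bg^{pq}\in L^{[pq]}$, then
$b^{1/p}g^q\in L\q R^{1/p}$, so each coordinate of $\theta(b^{1/p})$ lies in
$L\q:g^q\subseteq\m^{2r+\nu q}$. Hence $b^{1/p}\in\m^{r+\nu q}R^{1/p}$, and
$b\in\m^{pr+\nu pq}\subseteq\m^{2r+\nu pq}$.
\end{proof}

The second lemma is where normality enters.

\begin{lemma}\label{deep}
Let $(R,\m)$ be a complete $F$-finite normal local ring. There is an integer
$h$ with the following property: if $J=(g_1,\dots,g_n)$ and
$J_i:g_i\subseteq\m^h$ for all $i$, then $J^*=J+(\m J)^*$.
\end{lemma}

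\begin{proof}
By normality, the ideal defining the singular locus lies in no prime of height
at most one, while the associated primes of a nonzero principal ideal have
height one. So that ideal contains nonzero $c,d$ with $d$ a nonzerodivisor on
$R/cR$. Passing to powers, we may assume that both are test elements. Take $N$
from Lemma~\ref{grow}, and use Artin--Rees to choose $k$, and then $h\ge k$,
with
$$
\m^k:c\subseteq\m^N\qquad\text{and}\qquad (cR+\m^h):d\subseteq cR+\m^k .
$$

Let $x\in J^*$, and write $cx=\sum a_ig_i$ and $dx=\sum b_ig_i$. Then
$da_i-cb_i\in J_i:g_i\subseteq\m^h$, so $a_i=cu_i+e_i$ with $u_i\in R$ and
$e_i\in\m^k$. Put $y=x-\sum u_ig_i$. Then
$$
y\in J^*\qquad\text{and}\qquad cy=\sum e_ig_i ,
$$
and it remains to show that $y\in(\m J)^*$.

Let $L_i=J_i+yR$. Since $cL_i\subseteq J_i+e_ig_iR$, we have
\begin{equation}\label{one}
c\,(L_i:g_i)\subseteq (J_i:g_i)+e_iR\subseteq\m^k ,
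\end{equation}
and therefore $L_i:g_i\subseteq\m^N$. Now for any $q$ write
$cy^q=\sum w_ig_i^q$. Each $w_i$ lies in $L_i\q:g_i^q$, hence in $\m\q$ by
Lemma~\ref{grow}. Thus $cy^q\in(\m J)\q$ for all $q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
We must show that $I^*\subseteq I+I^{*sp}$, and that
$I\cap I^{*sp}\subseteq\m I$ when $I$ is $*$--independent. Discarding a
generator that lies in the tight closure of the others does not change $I^*$
and cannot enlarge $I+I^{*sp}$. So for both statements we may assume that $I$
has $*$--independent generators $f_1,\dots,f_n$.

We may also assume that $R$ is complete, hence $F$-finite. Indeed, a common
test element and faithful flatness give $(L\Rh)^*\cap R=L^*$ for all ideals
$L$. So the $f_i$ stay $*$--independent in $\Rh$, and
$(I\Rh)^{*sp}\cap R=I^{*sp}$. Both statements then descend, because
$I\Rh=I+\m I\Rh\subseteq I+(I\Rh)^{*sp}$ and $\m I\Rh\cap R=\m I$.

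Take $h$ from Lemma~\ref{deep}. By Prop.~\ref{chev} we can fix one $q$ with
$I_i\q:f_i^q\subseteq\m^h$ for all $i$. If $f\in I^*$, then
$f^q\in(I\q)^*$, and Lemma~\ref{deep} provides $u_i\in R$ with
$f^q-\sum u_if_i^q\in(\m I\q)^*$. As the residue field is perfect,
$u_i\equiv\alpha_i^q$ modulo $\m$ for some $\alpha_i\in R$. Then
$$
\Big(f-\sum\alpha_if_i\Big)^q=f^q-\sum\alpha_i^qf_i^q\in(\m I\q)^*,
$$
which says that $f-\sum\alpha_if_i\in I^{*sp}$.

Finally, let $\sum r_if_i\in I^{*sp}$. There are $c\ne0$ and $q_0$ with
$\sum cr_i^qf_i^q\in\m^{[q/q_0]}I\q$ for all large $q$, so that
$cr_i^q\in\m^{[q/q_0]}+(I_i\q:f_i^q)$. If $r_i$ were a unit, Prop.~\ref{chev}
would put $c$ in every power of $\m$. Hence every $r_i$ lies in $\m$.
\end{proof}

\begin{obs}
If one takes \eqref{ab} for granted, as is done in \cite{HV}, then
Prop.~\ref{chev} is immediate, and Lemma~\ref{grow} and the passage to $\Rh$
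can be omitted. In the proof of Lemma~\ref{deep}, choose $k$ with
$c^2\notin\m^k$. Then \eqref{one} gives $cg_i\notin L_i$, so
$g_i\notin L_i^*$, and \eqref{ab} puts the $w_i$ in $\m^{[q/q_0]}$. This shows
$y\in J^{*sp}$, which is enough for the theorem, since $z^q\in(I\q)^{*sp}$
implies $z\in I^{*sp}$.
\end{obs}

\section{Applications}

The integers $N$ and $h$ do not depend on the ideal, and neither lemma needs
the residue field to be perfect. We record two consequences. The first says
that for sufficiently deep parameter ideals the decomposition holds with
$q_0=1$.

\begin{corollary}
Let $(R,\m)$ be a complete $F$-finite normal local ring. There is an integer
$t$ such that $J^*=J+(\m J)^*$ for every ideal $J\subseteq\m^t$ generated by
part of a system of parameters.
\end{corollary}

\begin{proof}
Let $c$ be a test element, take $h$ from Lemma~\ref{deep}, and choose $t$ with
$\m^t:c\subseteq\m^h$. For parameters $g_1,\dots,g_n$ in a complete local
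domain, colon-capturing \cite[Thm.~3.1]{Hu} states that
$J_i:g_i\subseteq J_i^*$. Hence $c(J_i:g_i)\subseteq J_i\subseteq\m^t$, and
Lemma~\ref{deep} applies.
\end{proof}

The second is that Aberbach's theorem, an input to the earlier proof, comes
out as a by-product in the complete $F$-finite case.

\begin{corollary}
The implication \eqref{ab} holds in every complete $F$-finite local domain.
\end{corollary}

\begin{proof}
Take $N$ from Lemma~\ref{grow}. By Prop.~\ref{chev} there is $q_0$ with
$L^{[q_0]}:g^{q_0}\subseteq\m^N$. Apply the lemma to $L^{[q_0]}$ and
$g^{q_0}$.
\end{proof}

\end{document}
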